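\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}_2^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\partial^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bfseries Conserved quantities of all four degrees and complete integrability of the $\ZZ$-graded Camassa-Holm equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $\ZZ$-graded Camassa-Holm equation of Aizawa, Fujii, Ito and Vasconcellos is known to have infinitely many conserved quantities of degrees $[00]$ and $[11]$. We show that on the line it also has infinitely many of degrees $[10]$ and $[01]$. They commute with the known Hamiltonians and satisfy Clifford relations under both Poisson brackets, and no local quantity of these degrees exists. The enlarged family is complete: together with angle variables that move linearly in time, it determines the solution whenever the numerical part of the momentum vanishes on no interval. The new quantities generate explicit B\"acklund transformations. Among data with nowhere vanishing momentum, a dense set is reached from the ordinary Camassa-Holm equation by finitely many of these transformations.
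\end{abstract}

\section{Introduction}

An integrable equation built on a graded algebra has dynamical variables of several degrees, and one expects its integrals of motion to control all of them. For the $\ZZ$-graded superalgebras this means four sectors. The sectors $[00]$ and $[11]$ are even, and the sectors $[10]$ and $[01]$ are odd.

Aizawa, Fujii, Ito and Vasconcellos \cite{AFIV} derived a $\ZZ$-graded version of the Camassa-Holm (CH) equation \cite{CH,FF}, called the $\ZZ$-CH equation. It contains the super CH equation of Geng, Xue and Wu \cite{GXW}. Their main result is a pair of Poisson operators $P_1,P_2$ and two sequences of commuting Hamiltonians $H_{-2n}$, $\tilde H_{-2n}$, of degrees $[00]$ and $[11]$. Other graded systems are studied in \cite{YBRZ,AIMT}. Most recently, Zhang \cite{Zhang} extended the trace identity to general color algebras and obtained formal hierarchies with charges of nonzero degree. To our knowledge, no odd conserved quantity has been given for the $\ZZ$-CH equation or for the equation of \cite{GXW}.

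The Hamiltonians of \cite{AFIV} do not control the odd sectors. Their flows preserve the locus where the odd fields vanish, and their values do not change to first order when one leaves it. The aim of this paper is to supply the missing integrals and to prove that no others are needed. For rapidly decreasing fields on the line we obtain the following.
\begin{enumerate}
\item There are infinitely many independent conserved quantities in each of the four degrees. We compute all their brackets for both $P_1$ and $P_2$ (Theorems \ref{Thm:Cons} and \ref{Thm:PB}). The odd ones are necessarily nonlocal (Proposition \ref{Prop:Local}).
\item These quantities and their angles linearize the flow and, under a generic condition, determine the fields (Theorem \ref{Thm:Complete}).
\item The odd quantities generate B\"acklund transformations, which reduce the equation to the ordinary CH equation on a dense set (Theorem \ref{Thm:BT}).
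\end{enumerate}
The key observation is that the odd field obeys the same linear equation as the eigenfunctions of the Lax operator. Its components along these eigenfunctions are therefore constant.

Several ideas are borrowed. The passage from the $\ZZ$-grading to an ordinary supergrading is a case of Scheunert's construction \cite{Sch}, and adjoining an invertible graded constant is also used in \cite{Zhang}. Lax operators with a term $\alpha\di\alpha$ go back to Kupershmidt's super KdV equation \cite{Kup}, whose scattering theory is treated in \cite{KZ}. Nonlocal odd charges are known for the supersymmetric KdV equation \cite{DM}. Symmetries obtained from gradients of eigenvalues were constructed for other super equations in \cite{ZTL}, and reciprocal transformations of the super CH equation in \cite{TLY}. For the ordinary CH equation, action-angle variables in the present setting are due to Vaninsky \cite{Van}, and we use the inverse uniqueness theorem of Eckhardt and Teschl \cite{ET}.

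The plan is as follows. In \S\ref{SEC:super} we write the $\ZZ$-CH equation and its Poisson operators over a supercommutative algebra. In \S\ref{SEC:Lax} we give a Lax formulation that includes the odd field. The conserved quantities and their brackets are obtained in \S\ref{SEC:Cons}. Completeness and the B\"acklund transformations are the subject of \S\ref{SEC:Complete}, and \S\ref{SEC:CR} lists some remaining questions. An analytic lemma is proved in the Appendix.

\section{$\ZZ$-CH equation over a supercommutative algebra}\label{SEC:super}

Let $\mathcal A=\bigoplus_{\hat a\in\ZZ}\mathcal A_{\hat a}$ be a complex algebra with $ab=(-1)^{a_1b_1+a_2b_2}ba$ for elements of degrees $[a_1a_2]$ and $[b_1b_2]$. We assume that $\mathcal A$ is finite-dimensional and is the sum of $\mathbb C$ and a nilpotent graded ideal (see the remark at the end of this section). The fields $(m,v,\alpha,\beta)$ and $(u,w,\psi,\chi)$ take values in $\mathcal A$ and have degrees $([00],[11],[10],[01])$. The equation of \cite{AFIV} is
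\begin{equation}\label{ZCH}
\begin{aligned}
&\dot m+um'+2u'm+wv'+2w'v=0,\\
&\dot v+uv'+2u'v+wm'+2w'm=0,\\
&\dot\alpha+u\alpha'+\tfrac32u'\alpha+\tfrac12m\psi'+i\big(w\beta'+\tfrac32w'\beta+\tfrac12v\chi'\big)=0,\\
&\dot\beta+u\beta'+\tfrac32u'\beta+\tfrac12m\chi'-i\big(w\alpha'+\tfrac32w'\alpha+\tfrac12v\psi'\big)=0,
\end{aligned}
\end{equation}
where, with $\partial=\partial_x$ and $L=\frac14-\partial^2$,
\begin{equation}\label{mom}
\begin{aligned}
m&=u-u''+\tfrac34(\psi\psi'+\chi\chi')+\psi'\psi''+\chi'\chi'', & \alpha&=L\psi,\\
v&=w-w''+\tfrac{3i}4(\psi'\chi-\psi\chi')+i(\psi''\chi'-\psi'\chi''), & \beta&=L\chi .
\end{aligned}
\end{equation}

Adjoin to $\mathcal A$ an element $\omega$ of degree $[11]$ with $\omega^2=1$. It commutes with the even sectors and anticommutes with the odd ones. Put
\[
\Lambda_0=\mathcal A_{[00]}+\omega\mathcal A_{[11]},\qquad \Lambda_1=\mathcal A_{[10]}+\omega\mathcal A_{[01]} .
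\]
These spaces have degrees $[00]$ and $[10]$, so $\Lambda=\Lambda_0\oplus\Lambda_1$ is an ordinary supercommutative algebra. We have $\Lambda=\mathbb C\oplus\mathcal N$ with $\mathcal N$ a nilpotent ideal. The projection to $\mathbb C$ is called the \emph{body} and is marked by $\circ$.

We identify a column $(X_0,X_1,Y_0,Y_1)$ of degrees $([00],[11],[10],[01])$ with the pair
\begin{equation}\label{pack}
X=X_0+\omega X_1\in\Lambda_0,\qquad Y=Y_0+i\omega Y_1\in\Lambda_1 .
\end{equation}
From now on, except in \S\ref{SUB:Local}, the letters $m,\alpha,u,\psi$ stand for $m+\omega v$, $\alpha+i\omega\beta$, $u+\omega w$, $\psi+i\omega\chi$. We use the operators
\[
K=\partial-\partial^3,\quad M=-2m\partial-m',\quad A=3\alpha\partial+\alpha',\quad A^\dagger=-3\alpha\partial-2\alpha' .
\]

\begin{prop}\label{Prop:Pack}
Under \eqref{pack}, the system \eqref{ZCH}, \eqref{mom} becomes the super CH equation
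\begin{equation}\label{SCH}
\begin{gathered}
\dot m=-um'-2u'm,\qquad \dot\alpha=-u\alpha'-\tfrac32u'\alpha-\tfrac12m\psi',\\
m=u-u''+\tfrac34\psi\psi'+\psi'\psi'',\qquad \alpha=L\psi,
\end{gathered}
\end{equation}
and the operators $P_1,P_2$ of \cite{AFIV} become
\begin{equation}\label{P12}
\begin{gathered}
P_1(X,Y)=\big(MZ,\ \tfrac12A^\dagger Z-\tfrac12mY\big),\qquad KZ=2MX-AY,\\
P_2(X,Y)=\big(MX,\ \tfrac12LY\big).
\end{gathered}
\end{equation}
If $\Phi=\Phi_0+\omega\Phi_1$ is a $\Lambda_0$-valued functional with $d\Phi=\int(\delta m\,X+\delta\alpha\,Y)\,dx$, then $(X_0,X_1,Y_0,Y_1)$ are the left functional derivatives of $\Phi_0$.
\end{prop}

\begin{proof}
Products in $\Lambda$ have the components
\begin{equation}\label{prod}
\begin{aligned}
X\hat X&=X_0\hat X_0+X_1\hat X_1+\omega(X_0\hat X_1+X_1\hat X_0),\\
XY&=X_0Y_0+iX_1Y_1+i\omega(X_0Y_1-iX_1Y_0),\\
Y\hat Y&=Y_0\hat Y_0+Y_1\hat Y_1+i\omega(Y_1\hat Y_0-Y_0\hat Y_1).
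\end{aligned}
\end{equation}
Expanding \eqref{SCH} by these rules gives \eqref{ZCH} and \eqref{mom}. In the same way, the maps $(X,Y)\mapsto(Z,Y)$ and $(Z,Y)\mapsto(MZ,\frac12A^\dagger Z-\frac12mY)$ expand to the matrices $S$ and $J_1$ of \cite{AFIV}, where $P_1=J_1S$. The second line of \eqref{P12} expands to their $P_2$. The last claim is the $[00]$ component of the formula for $d\Phi$.
\end{proof}

We write $\nabla\Phi=(X,Y)$. For $\Phi_0$ of degree $[00]$, the bracket $\{\Psi,\Phi_0\}_{P_j}$ of \cite{AFIV} is the derivative of $\Psi$ along $P_j\nabla\Phi$. A second argument of another degree is handled by the rule $\{\Psi,\Phi e\}=\{\Psi,\Phi\}e$, where $e$ is a new constant generator of that degree.

Let $\mathcal S$ be the Schwartz space on $\mathbb R$. A \emph{configuration} is a pair $\mathsf m=(m,\alpha)$ with $m\in\mathcal S\otimes\Lambda_0$ and $\alpha\in\mathcal S\otimes\Lambda_1$, such that $m_\circ$ is real and not identically zero. Then $u$ and $\psi$ are Schwartz functions, and \eqref{SCH} is a vector field $\mathcal V$ on configurations. A \emph{solution} is a $C^1$ integral curve of $\mathcal V$. In \eqref{P12} we take $Z\in\mathcal S\otimes\Lambda_0$ whenever such a solution exists.

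\medskip\noindent\textbf{Remark.}
One may allow $\mathcal A$ to contain an element $\iota$ of degree $[11]$ with $\iota^2=1$, so that the original field $v$ has a numerical part $v_\circ\iota$. Then $\omega\iota$ is a central involution and splits $\Lambda$ into two factors of the above type. The bodies of the momentum in these factors are $m_\circ\pm v_\circ$, and all results apply to each factor.

\section{Lax operator formulation on the line}\label{SEC:Lax}

Let $\di f(x)=\frac12\int\operatorname{sgn}(x-y)f(y)\,dy$. On $H^1(\mathbb R)\otimes\Lambda$ we use the bilinear form
\[
\la f,g\ra=\int f\,Lg\,dx=\int\big(f'g'+\tfrac14fg\big)dx .
\]
Define
\begin{equation}\label{TB}
\begin{gathered}
Q=m+\alpha\di\alpha,\qquad T=L^{-1}Q,\\
D=u\partial-\tfrac12u',\qquad C=\psi'\di\alpha,\qquad B=-D-\tfrac12\partial T+\tfrac12C .
\end{gathered}
\end{equation}
All these operators have even kernels, and $*$ denotes transposition of the kernel. For odd functions $a,b$ one has $(a\di b)^*=b\di a$. Hence $Q^*=Q$, and $T$ is bounded and symmetric for $\la\cdot,\cdot\ra$.

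\begin{prop}\label{Prop:Lax}
On $\mathcal S\otimes\Lambda$ the operator $B$ is skew for $\la\cdot,\cdot\ra$, and along $\mathcal V$
\begin{equation}\label{Lax}
\dot T=[B,T],\qquad \dot\psi=B\psi .
\end{equation}
\end{prop}

\begin{proof}
Using $\alpha^2=0$ and $D^*=-u\partial-\frac32u'$, we find
\begin{align*}
LD+D^*L&=-\tfrac12(u-u'')',\\
L\partial T+(\partial T)^*L=[\partial,Q]&=m'+\alpha'\di\alpha+\alpha\di\alpha',\\
LC+C^*L&=\alpha'\di\alpha+\alpha\di\alpha'-3\psi''\alpha-\psi'\alpha' .
\end{align*}
By \eqref{SCH}, $(m-u+u'')'=\frac34\psi\psi''+\psi'\psi'''=-3\psi''\alpha-\psi'\alpha'$. Therefore $LB+B^*L=0$.

Next, $B^*=-D^*+\frac12QL^{-1}\partial+\frac12\alpha\di\psi'$. Since $\alpha\psi'+\psi'\alpha=0$,
\[
LB\psi=-B^*\alpha=D^*\alpha-\tfrac12m\psi'-\tfrac12\alpha\di(\alpha\psi'+\psi'\alpha)=\dot\alpha .
\]
This is the second equation in \eqref{Lax}.

For the first, put $R=m\psi'\di\alpha+\alpha\di m\psi'$. Then
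\begin{align*}
QD+D^*Q&=\dot m+(D^*\alpha)\di\alpha+\alpha\di(D^*\alpha)=\dot Q+\tfrac12R,\\
QC+C^*Q&=R+\alpha\di(\alpha\psi'+\psi'\alpha)\di\alpha=R,
\end{align*}
and $Q\partial T+(\partial T)^*Q=0$. Thus $\dot Q=-QB-B^*Q$. Applying $L^{-1}$ and using $L^{-1}B^*=-BL^{-1}$ gives $\dot T=[B,T]$.
\end{proof}

The scalar products $\la\psi,T^n\psi\ra$ are conserved by \eqref{Lax}, but they vanish identically because $\psi$ is odd. To get nontrivial quantities we pair $\psi$ with eigenfunctions.

\section{Conserved quantities of all four degrees}\label{SEC:Cons}

\subsection{Spectral data}

The body $T_\circ=L^{-1}m_\circ$ is a compact self-adjoint operator of infinite rank on $H^1(\mathbb R)$. Its nonzero eigenvalues are simple, since a solution of $\mu Lf=m_\circ f$ that decays at $+\infty$ is unique up to a factor. We label them by
\[
\mu^\circ_1>\mu^\circ_2>\dots>0,\qquad \mu^\circ_{-1}<\mu^\circ_{-2}<\dots<0 .
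\]
Each sequence is infinite if $m_\circ$ takes the corresponding sign, and is absent otherwise. The eigenfunction $\phi_k^\circ$ is normalized by $\la\phi_k^\circ,\phi_k^\circ\ra=1$ and is positive near $+\infty$.

\begin{lemma}\label{Lem:Eig}
For each label $k$ and each $\ep\in\Lambda_1$, the equations
\begin{equation}\label{Eig}
Tf+\psi\ep=\nu f,\qquad \la f,f\ra=1
\end{equation}
have a unique even solution $(f,\nu)$ with body $(\phi_k^\circ,\mu_k^\circ)$, and $f$ is a Schwartz function. Let $(\phi_k,\mu_k)$ be the solution for $\ep=0$, and put
\begin{equation}\label{theta}
\theta_k=\la\psi,\phi_k\ra=\int\alpha\,\phi_k\,dx .
\end{equation}
There is a unique odd function $\eta_k$ with $(\mu_k-T)\eta_k=\psi-\phi_k\theta_k$ and $\la\phi_k,\eta_k\ra=0$. For every $\ep$,
\begin{equation}\label{feps}
f=\phi_k+\eta_k\ep,\qquad \nu=\mu_k+\theta_k\ep,\qquad \int\alpha f\,dx=\theta_k .
\end{equation}
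\end{lemma}

\begin{proof}
The linearization of \eqref{Eig} at the body is
\begin{equation}\label{lin}
(h,c)\mapsto\big((T_\circ-\mu_k^\circ)h-c\phi_k^\circ,\ 2\la\phi_k^\circ,h\ra\big).
\end{equation}
It is an isomorphism of $H^1\times\mathbb C$, because $\mu_k^\circ$ is simple. So \eqref{Eig} is solved uniquely, order by order in the powers of $\mathcal N$.

For the same reason, $(\mu_k-T)\eta+\phi_kc=\psi$, $\la\phi_k,\eta\ra=0$ has a unique solution. Pairing with $\phi_k$ gives $c=\theta_k$. Since $\eta_k$ is odd, $\la\eta_k,\eta_k\ra=\la\eta_k,T\eta_k\ra=0$, and hence $\la\eta_k,\psi\ra=0$. Substitution now verifies \eqref{feps}. The functions $f$ and $\eta_k$ are Schwartz by iteration of their equations, since $Q$ has Schwartz coefficients.
\end{proof}

With $F=\di(\alpha f)+\ep$, the solution of \eqref{Eig} satisfies
\begin{equation}\label{ODE}
\nu Lf=mf+\alpha F,\qquad F'=\alpha f,
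\end{equation}
and $F(\pm\infty)=\ep\pm\frac12\theta_k$. The system \eqref{ODE} is the spatial Lax equation of \cite{AFIV,GXW} with $\lambda^2=-1/\nu$.

Denote by $(g_k,G_k)$ the pair $(f,F)$ for $\ep=-\frac12\theta_k$. For this pair,
\[
\nu=\mu_k,\qquad G_k(+\infty)=0,\qquad G_k(-\infty)=-\theta_k .
\]
Conversely, let $(g,G)$ solve \eqref{ODE} with $g$ Schwartz, $\la g,g\ra=1$, $G(+\infty)=0$, and with $(g,\nu)$ of body $(\phi_k^\circ,\mu_k^\circ)$. Then $g$ solves \eqref{Eig} with $\ep=-\frac12\int\alpha g$. By Lemma \ref{Lem:Eig} we get $g=g_k$ and $\nu=\mu_k$.

As a system for $(f,f',F)$, \eqref{ODE} is an integrable perturbation of a constant diagonalizable system with exponents $0,\pm\frac12$. By Levinson's theorem \cite[Ch.~3]{CL}, a solution that vanishes at $+\infty$ is a constant multiple of the Jost solution, which is defined by the Volterra equations
\[
f_+=e^{-x/2}-\frac2\nu\int_x^\infty\sinh\frac{y-x}2\,(mf_++\alpha F_+)\,dy,\qquad F_+=-\int_x^\infty\alpha f_+\,dy .
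\]
We can therefore define the \emph{angle} $q_k\in\Lambda_0$, with real body, by
\begin{equation}\label{angle}
e^{x/2}(g_k,\,g_k',\,G_k)\longrightarrow e^{q_k/2}\big(1,-\tfrac12,0\big)\qquad(x\to+\infty).
\end{equation}

We call $(\mu_k,q_k,\theta_k)_k$ the \emph{spectral data}. By construction, each of them is a polynomial in the nilpotent parts of $m$ and $\alpha$. Its coefficients are complex multilinear forms that depend smoothly on $m_\circ$. In particular, the differentials are $\Lambda_0$-linear, and a directional derivative can be computed by working over $\Lambda[s]/(s^2)$ with $s$ even.

The $\ZZ$-graded functionals are the components
\begin{equation}\label{comp}
\mu_k=I_k+\omega\tilde I_k,\qquad \theta_k=\Theta_k+i\omega\tilde\Theta_k .
\end{equation}

\begin{thm}\label{Thm:Cons}
The functionals $I_k,\tilde I_k,\Theta_k,\tilde\Theta_k$, of degrees $[00]$, $[11]$, $[10]$, $[01]$, are conserved by the $\ZZ$-CH equation. More precisely, along $\mathcal V$,
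\begin{equation}\label{linear}
\dot\mu_k=0,\qquad \dot\theta_k=0,\qquad \dot q_k=\tfrac12\mu_k .
\end{equation}
\end{thm}

\begin{proof}
Differentiate \eqref{Eig} at fixed $\ep$ and put $h=\dot f-Bf$. Proposition \ref{Prop:Lax} gives $(T-\nu)h=\dot\nu f$ and $\la f,h\ra=0$. The body of this linear system is the isomorphism \eqref{lin}, so $h=0$ and $\dot\nu=0$. For $\ep=0$ we obtain $\dot\mu_k=0$ and
\[
\dot\theta_k=\la B\psi,\phi_k\ra+\la\psi,B\phi_k\ra=0 .
\]
We may now take $\ep=-\frac12\theta_k$. Since $Tg_k=\mu_kg_k-\psi\ep$,
\[
\dot g_k=Bg_k=-\big(u+\tfrac12\mu_k\big)g_k'+\tfrac12u'g_k+\tfrac12\psi'G_k .
\]
Multiplying by $e^{x/2}$ and letting $x\to+\infty$ gives $\frac12\dot q_k=\frac14\mu_k$.
\end{proof}

\subsection{Poisson brackets}

The Hamiltonians of \cite{AFIV} are specified through their gradients. In the notation \eqref{pack}, these satisfy
\begin{equation}\label{Lenard}
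P_2\nabla H_0=\mathcal V,\quad P_1\nabla H_{-2n-2}=P_2\nabla H_{-2n},\quad \nabla(\tilde H_{-2n}e)=\omega e\,\nabla H_{-2n},
\end{equation}
where $e$ has degree $[11]$. When we speak of $H_{-2n}$ on the line, we assume that the gradients from $\nabla H_0$ to $\nabla H_{-2n}$ and the associated functions $Z$ are smooth, with all derivatives of polynomial growth.

\begin{thm}\label{Thm:PB}
For both $P_1$ and $P_2$, the functionals $I_k,\tilde I_k$ commute with all $I_l,\tilde I_l,\Theta_l,\tilde\Theta_l$. The odd functionals satisfy
\begin{align}
\{\Theta_k,\Theta_l\}_{P_2}=\{\tilde\Theta_k,\tilde\Theta_l\}_{P_2}&=\tfrac12\delta_{kl}, &
\{\Theta_k,\tilde\Theta_l\}_{P_2}&=0,\label{Cl2}\\
\{\Theta_k,\Theta_l\}_{P_1}=\{\tilde\Theta_k,\tilde\Theta_l\}_{P_1}&=-\tfrac12I_k\delta_{kl}, &
\{\Theta_k,\tilde\Theta_l\}_{P_1}&=-\tfrac i2\tilde I_k\delta_{kl}.\label{Cl1}
\end{align}
All four families commute with $H_{-2n}$ and $\tilde H_{-2n}$ for both brackets.
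\end{thm}

The proof uses two lemmas. In both, $(f,F,\nu)$ belongs to a label $l$ and a constant $\ep\in\Lambda_1$, and
\[
\Phi=\mu_l+2\theta_l\ep .
\]

\begin{lemma}\label{Lem:Grad}
We have $\nabla\Phi=(f^2,2fF)$ and $P_1\nabla\Phi=-\nu P_2\nabla\Phi$.
\end{lemma}

\begin{proof}
By \eqref{Eig} and \eqref{feps}, $f$ is a critical point of $\int(fQf+2f\alpha\ep)\,dx$ under the constraint $\la f,f\ra=1$, and the critical value is $\Phi$. The constraint does not involve $m$ or $\alpha$. So only the explicit dependence on them contributes, and $d\Phi=\int(\delta m\,f^2+2\,\delta\alpha\,fF)\,dx$.

Put $X=f^2$ and $Y=2fF$. From \eqref{ODE},
\[
X''=2f'^2+\tfrac12X-\nu^{-1}(2mX+\alpha Y),\qquad \alpha Y'=2\alpha f'F .
\]
One more differentiation gives $\nu KX=AY-2MX$, so $Z=-\nu X$ in \eqref{P12}. Also
\begin{equation}\label{LfF}
L(fF)=\nu^{-1}mfF-3\alpha ff'-\alpha'f^2,
\end{equation}
that is, $LY=\nu^{-1}mY+A^\dagger X$. Substituting both relations into \eqref{P12} gives the claim.
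\end{proof}

\begin{lemma}\label{Lem:Flow}
Along $P_2\nabla\Phi=\big(Mf^2,\,L(fF)\big)$ the spectral data vary by
\[
\delta\mu_k=0,\qquad \delta q_k=\delta_{kl},\qquad \delta\theta_k=\delta_{kl}\,\ep .
\]
\end{lemma}

\begin{proof}
Write $(g,G,\mu)$ for $(g_k,G_k,\mu_k)$, and put
\[
S=-\int_x^\infty f(mg+\alpha G)\,dy,\qquad W=gf'-g'f+\nu^{-1}GF,\qquad p=\la f,g\ra .
\]
Then $S'=\mu fLg$ and $S(-\infty)=-\mu p$. By \eqref{ODE}, $W'=(\mu^{-1}-\nu^{-1})S'$. Both $W$ and $S$ vanish at $+\infty$, so
\begin{equation}\label{WS}
W=(\mu^{-1}-\nu^{-1})S .
\end{equation}

Define
\[
\delta g=\mu^{-1}fS,\qquad \delta G=\nu^{-1}FS-\alpha gf^2 .
\]
We have $\delta m=-4mff'-m'f^2$, and $\delta\alpha$ is given by \eqref{LfF}. Moreover,
\[
L(fS)=\nu^{-1}(mf+\alpha F)S-3ff'(mg+\alpha G)-f^2(m'g+mg'+\alpha'G).
\]
Collecting terms, we obtain
\begin{align*}
\mu L\,\delta g-\delta m\,g-m\,\delta g-\delta\alpha\,G-\alpha\,\delta G&=mf\big[W-(\mu^{-1}-\nu^{-1})S\big],\\
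\delta G'-\delta\alpha\,g-\alpha\,\delta g&=\alpha f\big[W-(\mu^{-1}-\nu^{-1})S\big].
\end{align*}
Both expressions vanish by \eqref{WS}.

Thus, over $\Lambda[s]/(s^2)$, the pair $(g+s\,\delta g,\,G+s\,\delta G)$ solves \eqref{ODE} for the varied fields with the same $\mu$. Its first entry is Schwartz and its second vanishes at $+\infty$. Also
\[
\la g,\delta g\ra=\mu^{-2}\int SS'\,dx=-\tfrac12p^2 .
\]
Hence $(1+\frac12sp^2)(g+s\,\delta g)$ is the function $g_k$ of the varied fields, and $\delta\mu_k=0$. Since $e^{x/2}\delta g\to0$ at $+\infty$ and $\theta_k=-G(-\infty)$, we read off
\begin{equation}\label{dqdt}
\delta q_k=p^2,\qquad \delta\theta_k=\tfrac12p^2\theta_k+\frac\mu\nu\,p\,F(-\infty).
\end{equation}

If $k\ne l$, then $\mu^{-1}-\nu^{-1}$ is invertible. Evaluating \eqref{WS} at $-\infty$ shows that $p$ is a multiple of $\theta_kF(-\infty)$. So $p^2=0$ and $pF(-\infty)=0$, and \eqref{dqdt} vanishes.

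If $k=l$, then $p=\la\phi_k+\eta_k\ep,\phi_k-\frac12\eta_k\theta_k\ra=1$. Further, $F(-\infty)=\ep-\frac12\theta_k$ and $\mu/\nu=1-\theta_k\ep/\mu$. Since $\theta_k\ep F(-\infty)=0$, \eqref{dqdt} gives $\delta q_k=1$ and $\delta\theta_k=\ep$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{Thm:PB}.}
By the two lemmas, $P_j\nabla(\mu_la)$ annihilates all $\mu_k$ and $\theta_k$, for any constant $a\in\Lambda_0$. The field $P_j\nabla(\theta_l\ep)$ annihilates all $\mu_k$ and gives
\[
\delta\theta_k=c_j\,\delta_{kl}\,\ep,\qquad c_2=\tfrac12,\quad c_1=-\tfrac12\mu_k .
\]
By \eqref{prod}, the functionals $I_l$, $\tilde I_le$, $\Theta_le$ and $\tilde\Theta_le$ are the $[00]$ components of $\mu_l$, $\mu_l\omega e$, $\theta_le$ and $\theta_l\,i\omega e$. Here $e$ is a new generator of the appropriate degree. Proposition \ref{Prop:Pack} now gives the first claim. Expanding $c_j\ep$ by \eqref{prod}, with $\ep=e$ and $\ep=i\omega e$, gives \eqref{Cl2} and \eqref{Cl1}.

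For the last claim, we pair $(\hat X,\hat Y)$ with $P_1(X,Y)$ and integrate by parts. The result is $-\frac12\int(ZK\hat Z+mY\hat Y)\,dx$, which is antisymmetric. The pairing defined by $P_2$ is antisymmetric too. No boundary terms occur if one of the two gradients is $\nabla\Phi$. Put $h_n=d\Phi(P_2\nabla H_{-2n})$. Antisymmetry and Lemma \ref{Lem:Grad} give
\[
d\Phi(P_1\nabla H_{-2n})=-\nu h_n ,
\]
so $h_n=-\nu h_{n+1}$ by \eqref{Lenard}. Theorem \ref{Thm:Cons} says that $h_0=0$. As $\nu$ is invertible, all $h_n$ vanish. The last relation in \eqref{Lenard} carries the result over to $\tilde H_{-2n}$. \hfill$\Box$

\medskip
Lemma \ref{Lem:Flow} also shows that the $\mu_k$ and $\theta_k$ are independent, since each of their Hamiltonian vector fields moves a different spectral datum.

\subsection{Absence of local odd conservation laws}\label{SUB:Local}

The charges $\Theta_k,\tilde\Theta_k$ are nonlocal, and we show that this cannot be avoided. Here we return to the four components of \eqref{ZCH}. Fix $\kappa\neq0$ and consider Schwartz perturbations of the constant solution $u=\kappa$, $w=\psi=\chi=0$. A \emph{local density} is a formal power series, with constant complex coefficients, in $u-\kappa,w,\psi,\chi$ and finitely many of their $x$-derivatives. This includes all differential polynomials and, for $\kappa>0$, densities involving $m^{\pm1/2}$. The proof is a resonance argument in the style of \cite{ZS}.

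\begin{prop}\label{Prop:Local}
Let $\rho$ be a local density of degree $[10]$ or $[01]$. If $\int\rho\,dx$ is conserved for all coefficient algebras $\mathcal A$, then it vanishes identically.
\end{prop}

\begin{proof}
In the linearized equation a Fourier mode $e^{ipx}$ evolves by the factor $e^{-i\Omega(p)t}$, where
\[
\Omega=\Omega_B=\kappa p+\frac{2\kappa p}{1+p^2}\ \text{ for }u,w,\qquad
\Omega=\Omega_F=\kappa p+\frac{2\kappa p}{1+4p^2}\ \text{ for }\psi,\chi .
\]
Suppose $\int\rho\,dx\neq0$, and let $n$ be the lowest order in the fields that occurs in it. The part of order $n$ is conserved by the linearized flow. So each of its polynomial symbols, multiplied by $\sum_j\Omega(p_j)$, vanishes on the hyperplane $p_1+\dots+p_n=0$.

For $n\geq3$ this sum is a nonzero rational function, because $p_1$ can approach a pole while the other $p_j$ stay away from the poles. For $n=2$ the degree forces one even and one odd field, and
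\[
\Omega_F(p)-\Omega_B(p)=-\frac{6\kappa p^3}{(1+p^2)(1+4p^2)}\not\equiv0 .
\]
Hence $n=1$. For degree $[10]$ the linear part is then $c\int\alpha\,dx$ with $c\ne0$.

By \eqref{ZCH}, the term of type $(u-\kappa)\psi$ in $\frac d{dt}\int\alpha\,dx$ is $-\frac38\int(u-\kappa)\psi'\,dx$. It must be cancelled by the time derivative of a term $\int(u-\kappa)\,a(\partial)\psi\,dx$, with $a$ a polynomial. This requires
\[
\tfrac38\,c\,p+a(ip)\big(\Omega_F(p)-\Omega_B(p)\big)=0 .
\]
The second term is $O(p^3)$, so $c=0$, a contradiction. Degree $[01]$ is the same with $\beta,\chi$ in place of $\alpha,\psi$.
\end{proof}

\section{Completeness and B\"acklund transformations}\label{SEC:Complete}

\subsection{Completeness of the spectral data}

A configuration is called \emph{regular} if $m_\circ$ vanishes on no interval. Then $T_\circ$ is injective, and the $\phi_k^\circ$ form an orthonormal basis of $H^1(\mathbb R)$. Regularity is preserved in time, because the zero set of $m_\circ$ is carried by the flow of $u_\circ$.

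\begin{thm}\label{Thm:Complete}
A regular configuration is uniquely determined by its spectral data $(\mu_k,q_k,\theta_k)_k$. It is also uniquely determined by $m$ and $(\theta_k)_k$.
\end{thm}

With \eqref{linear}, this is complete integrability in the following sense. A common level set of the $I_k,\tilde I_k,\Theta_k,\tilde\Theta_k$ is parametrized injectively by the angles $q_k$, and the time evolution translates the angles.

We use the following theorem of Eckhardt and Teschl \cite[\S5]{ET}. A finite signed measure $\varpi$ on $\mathbb R$ is uniquely determined by the eigenvalues $\lambda$ of $Lf=\lambda\varpi f$ together with the norming constants $\int f_+^2\,d\varpi$, where $f_+\sim e^{-x/2}$ is the eigenfunction. For $\varpi=m_\circ dx$ these numbers are the bodies of $1/\mu_k$ and $\mu_ke^{-q_k}$. The nilpotent parts require an infinitesimal version of this theorem.

\begin{lemma}\label{Lem:Lin}
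Let $\Lambda=\mathbb C$ and let $m$ be regular. If $\rho\in\mathcal S$ satisfies $d\mu_k(\rho)=dq_k(\rho)=0$ for all $k$, then $\rho=0$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\noindent\textit{Proof of Theorem \ref{Thm:Complete}.}
Take two configurations with the same spectral data. Their bodies agree by \cite{ET}. Suppose that their difference $(\rho,\sigma)$ has coefficients in $\mathcal N^j$, where $j\ge1$. Modulo $\mathcal N^{j+1}$, the differences of their data are the differentials at $(m_\circ,0)$, namely
\[
d\mu_k(\rho),\qquad dq_k(\rho),\qquad \int\sigma\phi_k^\circ\,dx=\la L^{-1}\sigma,\phi_k^\circ\ra .
\]
Expand $\rho$ and $\sigma$ in a homogeneous basis of $\mathcal N^j/\mathcal N^{j+1}$. Lemma \ref{Lem:Lin} gives $\rho\equiv0$, and completeness of the $\phi_k^\circ$ gives $\sigma\equiv0$, both modulo $\mathcal N^{j+1}$. Since $\mathcal N$ is nilpotent, the two configurations coincide. If they are known to have the same $m$, then $\rho=0$ from the start and only the $\theta_k$ are used. \hfill$\Box$

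\subsection{Odd B\"acklund transformations}

Put $F_k=\di(\alpha\phi_k)$ and $E_k=1+\di(\alpha\eta_k)$. The solution of \eqref{ODE} with parameter $\ep$ then has $F=F_k+E_k\ep$. For $\ep\in\Lambda_1$ we define $\mathcal R_k(\ep)\mathsf m=\mathsf m+P_2\nabla(2\theta_k\ep)$. By Lemma \ref{Lem:Grad}, this is
\begin{equation}\label{BT}
\mathcal R_k(\ep):\quad m\mapsto m+2M(\phi_k\eta_k)\,\ep,\qquad \alpha\mapsto\alpha+L(\phi_kE_k-\eta_kF_k)\,\ep .
\end{equation}
A configuration is called \emph{finite-mode} if only finitely many of its $\theta_k$ are nonzero.

\begin{thm}\label{Thm:BT}
On regular configurations the following statements hold.
\begin{enumerate}
\item The map $\mathcal R_k(\ep)$ adds $\ep$ to $\theta_k$ and fixes all other spectral data. These maps commute, $\mathcal R_k(\ep)^{-1}=\mathcal R_k(-\ep)$, and they send solutions to solutions.
\item The finite-mode solutions are exactly the curves
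\[
\mathsf m(t)=\prod_k\mathcal R_k(\theta_k)\,(\tilde m(t),0),
\]
where the product is finite, the $\theta_k\in\Lambda_1$ are arbitrary constants, and $\tilde m$ is a $\Lambda_0$-valued solution of the ordinary CH equation. Both $\tilde m$ and the $\theta_k$ are determined by $\mathsf m$.
\item If $m_\circ$ has no zeros, then $(m,\alpha)$ is a limit in the Schwartz topology of finite-mode configurations with the same $m$.
\end{enumerate}
\end{thm}

\begin{proof}
1. The increment in \eqref{BT} is proportional to $\ep$, and $\ep^2=0$. So the Taylor series of each spectral datum stops at first order, and Lemma \ref{Lem:Flow} gives the exact change. The group properties then follow from Theorem \ref{Thm:Complete}.

Let $\mathsf m(t)$ be a solution and put $\hat{\mathsf m}=\mathcal R_k(\ep)\mathsf m$. The data of $\hat{\mathsf m}(t)$ obey \eqref{linear}. By Theorem \ref{Thm:Cons}, the configurations $\hat{\mathsf m}+s\,\partial_t\hat{\mathsf m}$ and $\hat{\mathsf m}+s\,\mathcal V(\hat{\mathsf m})$ over $\Lambda[s]/(s^2)$ therefore have the same data. They are equal by Theorem \ref{Thm:Complete}, so $\hat{\mathsf m}$ is a solution.

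2. Applying $\prod_k\mathcal R_k(-\theta_k)$ to a finite-mode solution gives a solution $(\tilde m,\tilde\alpha)$ all of whose odd charges vanish. The configuration $(\tilde m,0)$ has the same property, so $\tilde\alpha=0$ by the second part of Theorem \ref{Thm:Complete}. For $\tilde\alpha=0$, \eqref{SCH} is the CH equation. The converse and the uniqueness follow from part 1.

3. We first show that the functions $L\phi_k^\circ$ span a dense subspace of $\mathcal S$. Let $h$ be a tempered distribution that annihilates them. Then $T_\circ h$ lies in some Sobolev space, so $T_\circ^nh\in H^1$ for large $n$, and
\[
\la T_\circ^nh,\phi_k^\circ\ra=(\mu_k^\circ)^n\,h(L\phi_k^\circ)=0 .
\]
Thus $T_\circ^nh=0$. Since $m_\circ$ has no zeros, $T_\circ$ is injective on tempered distributions, and $h=0$. Density follows from the Hahn-Banach theorem.

Now we argue by induction on $j$, starting from $(m_\circ,0)$. Suppose that a finite-mode configuration has, modulo $\mathcal N^j$, the required $m$ and an odd field as close to $\alpha$ as desired. Write it as in part 2. There are two ways to change it while keeping it finite-mode.
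\begin{itemize}
\item Adding to $\tilde m$ a function $\rho$ with coefficients in $\mathcal N^j$ changes it by $(\rho,0)$ modulo $\mathcal N^{j+1}$.
\item Applying $\mathcal R_k(\ep)$ with $\ep\in\mathcal N^j$ changes it by $(0,L\phi_k^\circ\,\ep)$ modulo $\mathcal N^{j+1}$.
\end{itemize}
The first operation corrects $m$ exactly at order $j$. Finitely many operations of the second kind approximate $\alpha$ at order $j$. Neither changes the lower orders, and the induction ends because $\mathcal N$ is nilpotent.
\end{proof}

As an example, let $\tilde m(t)$ be a regular solution of the CH equation, with eigenfunctions $\phi_k(t)$ and operator $\tilde M=-2\tilde m\partial-\tilde m'$. One step gives $(\tilde m,L\phi_k\,\ep_k)$. For this configuration $\alpha\di\alpha=0$, and $\eta_l=\phi_k\ep_k/(\mu_l-\mu_k)$ for $l\ne k$. A second step gives the exact solution
\[
m=\tilde m+\frac{2\tilde M(\phi_k\phi_l)}{\mu_l-\mu_k}\,\ep_k\ep_l,\qquad \psi=\phi_k\ep_k+\phi_l\ep_l .
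\]
The four $\ZZ$-graded fields are read off with \eqref{pack}.

\section{Concluding remarks}\label{SEC:CR}

We have found conserved quantities of the $\ZZ$-CH equation in the two degrees that the recursion of \cite{AFIV} does not reach. On regular configurations they make the family of integrals complete, and the odd fields are determined at all times by the even fields and constants of motion. Since every step was carried out for \eqref{SCH}, the same results hold for the super CH equation of \cite{GXW}.

Several questions are not settled here. We have proved that the spectral map is injective, but we have not described its image. A version of Theorem \ref{Thm:BT} with infinitely many modes would need lower bounds on the gaps $\mu_k-\mu_l$. On the circle eigenvalues can be double, and the individual $\theta_k$ need not be defined there. Peakon solutions lie outside our phase space. The Virasoro and $r$-matrix problems raised in \cite{AFIV} are not treated, although Proposition \ref{Prop:Pack} turns them into questions about an ordinary super equation.

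\section*{Appendix : Proof of Lemma \ref{Lem:Lin}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use a Borg-type argument with entire functions. The differentials are real, so we may assume that $\rho$ is real. We write $\delta$ for the derivative along $\rho$.

Let $f_\pm(z,x)$ solve $(L+zm)f=0$ with $f_\pm\sim e^{\mp x/2}$ as $x\to\pm\infty$, and put $a(z)=f_+f_-'-f_+'f_-$. These functions are entire in $z$. The zeros of $a$ are the points $z_k=-1/\mu_k$, and they are simple \cite[\S3]{ET}. The usual Wronskian identities give
\begin{equation}\label{da}
\delta a=z\int\rho f_+f_-\,dx,\qquad \frac{da}{dz}=\int mf_+f_-\,dx .
\end{equation}
The kernel of $L^{-1}$ is $e^{-|x-y|/2}$, and the $\phi_k$ are an orthonormal basis of $H^1$. Hence the diagonal of the Green function of $L+zm$ is
\begin{equation}\label{Green}
\Gamma(z,x)=\frac{f_+f_-}a=\sum_k\frac{\phi_k(x)^2}{1+z\mu_k},\qquad \sum_k\phi_k(x)^2=1 .
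\end{equation}

\medskip\noindent\textit{Step 1: an entire quotient.}
Since $\int\rho\phi_k^2\,dx=\delta\mu_k=0$, equations \eqref{da} and \eqref{Green} give $\delta a\equiv0$. At $z=z_k$ we have $f_+=e^{-q_k/2}\phi_k$ and $f_-=C_kf_+$ for some constant $C_k$. So \eqref{da} gives $\frac{da}{dz}(z_k)=C_k\mu_ke^{-q_k}$, and hence $\delta C_k=0$. It follows that
\[
h=f_-\,\delta f_+-f_+\,\delta f_-
\]
vanishes at every $z_k$. It also vanishes at $z=0$, where $\delta f_\pm=0$. Thus, for fixed $x$, the function $h/(za)$ is entire.

\medskip\noindent\textit{Step 2: its order is at most $1/2$.}
The coefficient of $z^n$ in $e^{x/2}f_+$ is
\[
\int_{x=y_0<y_1<\dots<y_n}\ \prod_{j=1}^n\big(1-e^{y_{j-1}-y_j}\big)\,m(y_j)\,dy_j .
\]
Substitute $y_j=\tan\vartheta_j$ and use
\[
1-e^{y_{j-1}-y_j}\le y_j-y_{j-1}\le(\vartheta_j-\vartheta_{j-1})\sqrt{(1+y_j^2)(1+y_{j-1}^2)} .
\]
The coefficient is then at most $\sqrt{1+x^2}\,(c\pi^2)^n/(2n)!$ in modulus, where $c=\sup(1+y^2)^2(|m|+|\rho|)$. Its variation obeys the same bound multiplied by $n$. The same estimates hold for $f_-$, and $a=1+z\int me^{y/2}f_+\,dy$. So $h$ and $a$ have order at most $1/2$, and so does their entire quotient.

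\medskip\noindent\textit{Step 3: decay on the imaginary axis.}
For imaginary $z$ we have $(|f_+|^2)''=2|f_+'|^2+\frac12|f_+|^2$. So $|f_+|^2$ is convex and tends to zero at $+\infty$, and $f_+$ has no zeros. Moreover, $r=|f_+|$ satisfies $r''\ge r/4$. Then $(r'+r/2)e^{-x/2}$ is nondecreasing and tends to zero, which gives
\[
|f_+(y)|\le e^{-(y-x)/2}|f_+(x)|\qquad(y\ge x).
\]
The function $\ell_+=\delta f_+/f_+$ satisfies $(f_+^2\ell_+')'=z\rho f_+^2$, and both $\ell_+$ and $f_+^2\ell_+'$ vanish at $+\infty$. Therefore
\[
|\ell_+(x)|\le|z|\int_x^\infty\!\!\int_{\xi}^\infty|\rho(y)|\,e^{\xi-y}\,dy\,d\xi\le|z|\,\|\rho\|_{L^1}.
\]
The same bound holds for $\ell_-=\delta f_-/f_-$. Hence
\[
\Big|\frac h{za}\Big|=\Big|\frac{\Gamma\,(\ell_+-\ell_-)}z\Big|\le2\|\rho\|_{L^1}|\Gamma(z,x)| .
\]
By \eqref{Green} and dominated convergence, the right-hand side tends to zero as $z\to\pm i\infty$.

\medskip\noindent\textit{Step 4: conclusion.}
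The Phragm\'en-Lindel\"of theorem in the two half-planes, followed by Liouville's theorem, gives $h\equiv0$. So $\delta(f_-/f_+)=0$ for imaginary $z$. Since $(f_-/f_+)'=a/f_+^2$ and $\delta a=0$, we get $\delta f_+=0$. Varying the equation $(L+zm)f_+=0$ now gives $z\rho f_+=0$, and thus $\rho=0$. \hfill$\Box$

\end{document}
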